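\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathbf{1}}
\newcommand\F{\mathcal{F}}
\newcommand\T{\mathcal{T}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathcal{A}}
\newcommand\M{\mathcal{M}}
\newcommand\N{\mathbf{N}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Multipliers of $H^p$ in the rational Dunkl setting]
{The multipliers of the Hardy spaces $H^p$\\ in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Dunkl multipliers of the Hardy spaces $H^p$, $0<p\le1$, for every irreducible root system with positive multiplicities. A multiplier is bounded if and only if its dyadic pieces are uniformly bounded, and this amounts to a size condition on their kernels. No symmetry and no smoothness are assumed. The reduction to dyadic pieces also holds on $L^p$ in an explicit range $1<p<p_0$. On $H^1$ it fails for every other root system, as it does for the classical Fourier transform.
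\end{abstract}

\maketitle

\section{Introduction}

The Dunkl transform is a deformation of the Fourier transform, attached to a root system and to multiplicities on its roots. It grew out of the operators introduced in \cite{Dunkl}, and its basic theory can be found in \cite{Roesler}.

The Hardy space $H^1$ was first studied in this setting by Anker, Ben Salem, Dziuba\'nski and Hamda \cite{ABDH}. In dimension one and in the product case, they proved that a H\"ormander type condition is sufficient for a multiplier to act on $H^1$. Here we find a condition which is necessary and sufficient. It comes from a phenomenon which has no Euclidean counterpart: for an irreducible root system, uniform bounds for the dyadic pieces of a multiplier imply a bound for their sum. Roughly speaking, the Dunkl weight is not translation invariant, whereas multipliers commute with certain translations. A bound with one weight therefore yields bounds with many weights, and together these force the decay which is needed in order to sum over the scales.

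Let us fix the notation. Let $R$ be a reduced root system in $\R^n$, with positive roots $R^+$, reflections $\sigma_\alpha$ and reflection group $W$, and let $k:R\to(0,\infty)$ be $W$-invariant. Roots of multiplicity zero are simply deleted, so that $R$ need not span $\R^n$ and may be empty. We call $R$ \emph{irreducible in $\R^n$} if it spans $\R^n$ and is not the union of two nonempty orthogonal subsets. The Dunkl operators are
\begin{equation*}
D_jf(x)=\partial_jf(x)+\sum\nolimits_{\alpha\in R^+}k(\alpha)\,\alpha_j\,
\frac{f(x)-f(\sigma_\alpha x)}{\la\alpha,x\ra}\,.
\end{equation*}
They are skew-symmetric with respect to the measure
\begin{equation*}
d\mu(x)=w(x)\,dx,\qquad w(x)=\prod\nolimits_{\alpha\in R^+}|\la\alpha,x\ra|^{2k(\alpha)},
\end{equation*}
whose homogeneous dimension is $\N=n+2\sum_{\alpha\in R^+}k(\alpha)$. The Dunkl kernel $E(x,y)=E(y,x)$ is determined by $D_jE(\cdot,y)=y_jE(\cdot,y)$ and $E(0,y)=1$. The Dunkl transform
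\begin{equation*}
\F f(\xi)=c_k^{-1}\int_{\R^n}d\mu(x)\,f(x)\,E(x,-i\xi)
\end{equation*}
is unitary on $L^2=L^2(\R^n,d\mu)$. A bounded measurable function $m$ defines the multiplier operator $\T_mf=\F^{-1}(m\,\F f)$. If $m$ has compact support, the integral kernel of $\T_m$ is
\begin{equation*}
K_m(x,y)=c_k^{-2}\int_{\R^n}d\mu(\xi)\,m(\xi)\,E(x,i\xi)\,E(y,-i\xi)\,,
\end{equation*}
which is, up to a constant, a Dunkl translate of $\F^{-1}m$.

Let $\mathbf L=\sum_jD_j^2$. For $0<p\le1$, the Hardy space $H^p$ is the completion of the space of all $f\in L^2$ such that $\|f\|_{H^p}=\|Sf\|_{L^p}$ is finite, where
\begin{equation}\label{Square}
Sf(x)^2=\int_0^\infty\frac{dt}t\int_{B(x,t)}\frac{d\mu(y)}{\mu(B(x,t))}\,
\bigl|t^2\mathbf Le^{t^2\mathbf L}f(y)\bigr|^2
\end{equation}
(see \cite{DH3}). For $p=1$ this is the space defined by the heat maximal operator, and also the atomic space of Coifman--Weiss \cite{ABDH,ADH,DH2}. For $1<p<\infty$ we set $H^p=L^p$.

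Fix a smooth radial function $\chi$, equal to $1$ for $\frac12\le|\xi|\le2$ and supported in $\frac14\le|\xi|\le4$. The dyadic pieces of $m$ are the functions
\begin{equation*}
m_t(\xi)=\chi(\xi)\,m(t\xi)\qquad(t>0).
\end{equation*}
Let $\gamma$ be the smallest positive number among $\frac12$ and the sums $\sum_{\alpha\in R^+}\epsilon_\alpha k(\alpha)$ with $\epsilon_\alpha\in\{0,\pm1\}$. Thus $\gamma=\min\{k,\frac12\}$ if $k$ is constant. Set
\begin{equation*}
p_0=1+\frac{\gamma}{\gamma+|R^+|}\,.
\end{equation*}
The main result of this paper is a localization principle.

\begin{theorem}\label{Theorem1}
Assume that $R$ is irreducible in $\R^n$ and that $0<p<p_0$. Then, for all bounded measurable functions $m$,
\begin{equation*}
\|\T_m\|_{H^p\to H^p}\asymp\sup\nolimits_{t>0}\|\T_{m_t}\|_{H^p\to H^p}\,.
\end{equation*}
\end{theorem}

By duality, the same holds for $p_0'<p<\infty$. When $p\le1$, the right hand side can be computed, and this gives the characterization.

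\begin{theorem}\label{Theorem2}
Assume that $R$ is irreducible in $\R^n$ and that $0<p\le1$. Then
\begin{equation*}
\|\T_m\|_{H^p\to H^p}\asymp\sup_{t>0}\,\sup_{y\in\R^n}\,
\mu(B(y,1))^{1-\frac1p}\,\|K_{m_t}(\cdot,y)\|_{L^p}\,.
\end{equation*}
In particular, $\T_m$ is bounded on $H^1$ if and only if
\begin{equation}\label{Schur}
\sup_{t>0}\,\sup_{y\in\R^n}\int_{\R^n}d\mu(x)\,|K_{m_t}(x,y)|<\infty\,.
\end{equation}
\end{theorem}

As a consequence we reach the endpoint of the H\"ormander type theorem. Here $B^s_{2,p}$ denotes the classical Besov space.

\begin{corollary}\label{Besov}
Under the assumptions of Theorem \ref{Theorem2},
\begin{equation*}
\|\T_m\|_{H^p\to H^p}\lesssim\sup\nolimits_{t>0}\|m_t\|_{B^{\,\N(1/p-1/2)}_{2,p}}\,.
\end{equation*}
\end{corollary}

On $H^1$, our assumption on the root system is exactly the right one.

\begin{theorem}\label{Theorem3}
If $R$ is not irreducible in $\R^n$, then the conclusions of Theorems \ref{Theorem1} and \ref{Theorem2} are false for $p=1$.
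\end{theorem}

\begin{remark}
{\rm(a)} The translations of radial functions do not increase the $L^1$ norm \cite{ThangaveluXu}. Hence, for radial $m$, condition \eqref{Schur} reads $\sup_{t>0}\|\F^{-1}m_t\|_{L^1}<\infty$. We neither use nor prove the $L^1$ boundedness of translations of general functions.

{\rm(b)} We do not claim that the exponent $p_0$ is optimal.
\end{remark}

Earlier multiplier theorems in the Dunkl setting give sufficient conditions, typically $\sup_t\|m_t\|_{W_2^s}<\infty$. The result of \cite{ABDH} requires $s>\N/2$. For general root systems, Dziuba\'nski and Hejna \cite{DH1} needed $s>\N$. Chang, Li, Wen and Wu \cite{CLWW} recently reached $s>\N/2$ on $L^p$, and Dziuba\'nski and Hejna-\L y\.zwa \cite{DH4} deduced the condition $s>\N(\frac1p-\frac12)$ on $H^p$. For the Fourier transform, the localization principle is false by an example of Littman, McCarthy and Rivi\`ere \cite{LMR}. The substitutes found by Carbery \cite{Carbery} and Seeger \cite{Seeger1} assume extra regularity of the pieces. The Euclidean analog of Corollary \ref{Besov} is false for $p=1$ as well (see \cite{BS,Seeger2}). The results closest to ours concern radial multipliers. They are the characterizations of Hankel multipliers by Garrig\'os and Seeger \cite{GS} and of radial Fourier multipliers in high dimensions by Heo, Nazarov and Seeger \cite{HNS}.

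Three ingredients of the proof have known ancestors. The summation over scales in Section \ref{ProofTheorem1} follows the way the Chang--Fefferman decomposition \cite{CF} is used in \cite{HNS}. The integration by parts in Lemma \ref{Kernel} extends the moment identity of \cite{CLWW} to a pair of root systems. The resulting transplantation to the stabilizer of a frequency is an analytic counterpart of the parabolic restriction of Bezrukavnikov and Etingof \cite{BE}, and in rank one it is in the spirit of Guy's theorem \cite{Guy}.

The paper proceeds as follows. Section \ref{KernelEstimates} contains kernel estimates which are valid for every root system. Section \ref{UnitFrequency} contains the main estimate, at unit frequency. Theorems \ref{Theorem1}, \ref{Theorem2} and \ref{Theorem3} are proved in Sections \ref{ProofTheorem1}, \ref{ProofTheorem2} and \ref{ProofTheorem3}. Standard facts about the measure $\mu$ and about square functions are gathered in two appendices. Implicit constants never depend on $m$.

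\section{Kernel estimates}\label{KernelEstimates}

In this section $R$ is arbitrary and $0<p<2$. We write
\begin{equation*}
\la t\ra=1+|t|,\qquad d(x,y)=\min_{g\in W}|x-gy|,\qquad
V(x)=\prod_{\alpha\in R^+}(1+|\la\alpha,x\ra|)^{2k(\alpha)}\asymp\mu(B(x,1)).
\end{equation*}
Given $a\in\R^n$, let $R'=\{\alpha\in R\mid\la\alpha,a\ra=0\}$. All objects attached to the root system $R'$ in $\R^n$ and to the multiplicity $k|_{R'}$ will carry a prime.

\begin{lemma}\label{Kernel}
Let $B$ be an open ball centered at $a$ whose closure meets no hyperplane $\alpha^\perp$ with $\alpha\in R\smallsetminus R'$. For $\varphi\in C_c^\infty(B)$, set
\begin{equation*}
A_\varphi(x,y)=\int d\mu'(\xi)\,\varphi(\xi)\,E'(x,i\xi)\,E(y,-i\xi)\,.
\end{equation*}
Then, for every integer $M\ge0$,
\begin{equation*}
|A_\varphi(x,y)|\lesssim\|\varphi\|_{C^M}\,V'(x)^{-1/2}\,V(y)^{-1/2}\,\la d(x,y)\ra^{-M}.
\end{equation*}
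\end{lemma}

\begin{proof}
The heat kernel satisfies $h_1(y,y)\lesssim V(y)^{-1}$, by \cite{ADH}. Hence
\begin{equation*}
\int_Bd\mu(\xi)\,|E(y,i\xi)|^2\lesssim\int d\mu(\xi)\,e^{-|\xi|^2}|E(y,i\xi)|^2=c_k^2\,h_1(y,y)\lesssim V(y)^{-1},
\end{equation*}
and likewise for $R'$. As $w\asymp w'$ on $B$, the case $M=0$ follows from the Cauchy--Schwarz inequality.

Put $e_y=E(y,-i\,\cdot)$, so that $e_y\circ\sigma_\alpha=e_{\sigma_\alpha y}$. By comparing $D_j'$ with $D_j$, we find
\begin{align*}
D_j'(\varphi e_y)=-iy_j\,\varphi e_y+(\partial_j\varphi)\,e_y
&+\sum_{\alpha\in R^+\cap R'}k(\alpha)\alpha_j\,\frac{\varphi-\varphi\circ\sigma_\alpha}{\la\alpha,\cdot\ra}\,e_{\sigma_\alpha y}\\
&-\sum_{\alpha\in R^+\smallsetminus R'}k(\alpha)\alpha_j\,\frac{\varphi}{\la\alpha,\cdot\ra}\,(e_y-e_{\sigma_\alpha y}).
\end{align*}
All coefficients belong to $C_c^\infty(B)$, because $B$ is $W'$-invariant and stays away from the other mirrors. An integration by parts against $E'(x,i\,\cdot)\,d\mu'$ gives
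\begin{equation*}
(x_j-y_j)\,A_\varphi(x,y)=\sum\nolimits_{g\in W}A_{\varphi_{j,g}}(x,gy),
\end{equation*}
where $\varphi_{j,g}\in C_c^\infty(B)$ and $\|\varphi_{j,g}\|_{C^{M-1}}\lesssim\|\varphi\|_{C^M}$. Since $d(x,gy)=d(x,y)\le|x-y|$ and $V(gy)=V(y)$, we conclude by induction on $M$.
\end{proof}

The case $a=0$, combined with \eqref{Moderate}, shows that
\begin{equation}\label{Smooth}
|K_\varphi(x,y)|\lesssim V(y)^{-1}\la d(x,y)\ra^{-M}
\end{equation}
for every $\varphi\in C_c^\infty(\R^n)$ and every $M$.

We shall work with local $L^2$ norms. For $L\in2^\Z$, let $\mathcal D_L$ be the family of dyadic cubes of side $L$, and set
\begin{equation}\label{Amalgam}
\|f\|_{[L]}=\Bigl\{\sum\nolimits_{Q\in\mathcal D_L}\mu(Q)^{1-\frac p2}\,\|\1_Qf\|_{L^2}^p\Bigr\}^{1/p}.
\end{equation}
By H\"older's inequality, $\|f\|_{L^p}\le\|f\|_{[1]}\le\|f\|_{[L]}$ when $L\ge1$. For $u\in\Z^n$, let $Q_u=u+[0,1)^n$ and $f_u=\1_{Q_u}f$. The \emph{blocks} of an operator $A$ are the operators $\1_{Q_u}A\1_{Q_v}$. We also use \eqref{Amalgam} for functions in $L^2(d\mu')$. In that case $\|\1_Qf\|_{L^2}$ refers to $\mu'$, but \emph{the factor $\mu(Q)$ is kept}.

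\begin{lemma}\label{Quasilocal}
Let $A$ be an operator between two of the spaces $L^2(d\mu)$, $L^2(d\mu')$, whose blocks have norm $\mathrm O(\la d(u,v)\ra^{-M})$ for every $M$. Let $A_L$ consist of its blocks with $d(u,v)\le L$. Then, uniformly in $L\ge1$,
\begin{equation*}
\|Af\|_{[L]}+\|A_Lf\|_{[L]}\lesssim\|f\|_{[L]}
\qquad\text{and}\qquad
\|(A-A_L)f\|_{[1]}\lesssim L^{-1}\|f\|_{[1]}\,.
\end{equation*}
\end{lemma}

\begin{proof}
For $Q,\widetilde Q\in\mathcal D_L$, Schur's test gives $\|\1_QA\1_{\widetilde Q}\|\lesssim\la d(Q,\widetilde Q)/L\ra^{-M}$, and the same holds for $A_L$. Moreover $\mu(Q)\lesssim\la d(Q,\widetilde Q)/L\ra^{\N}\mu(\widetilde Q)$. We sum by Schur's test if $p\ge1$, and by subadditivity if $p\le1$. The blocks of $A-A_L$ are $\mathrm O(L^{-1}\la d(u,v)\ra^{-M})$, which gives the last estimate in the same way.
\end{proof}

Let us call $g\in L^2$ \emph{band-limited} if $\F g$ is supported in $|\xi|\le8$. Such a function is bounded and continuous. Its Peetre maximal function is
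\begin{equation*}
g^\sharp(x)=\sup\nolimits_y|g(y)|\,\la d(x,y)\ra^{-M},
\end{equation*}
where $M$ is fixed and large in terms of $p$ and $\N$.

\begin{lemma}\label{Peetre}
If $g$ is band-limited and $s\in\{\frac p2,p\}$, then
\begin{equation}\label{PeetreInequality}
g^\sharp(x)^s\lesssim\int\frac{d\mu(y)}{V(y)}\,\la d(x,y)\ra^{-Ms}\,|g(y)|^s.
\end{equation}
Consequently $\|g\|_{L^p}\asymp\|g\|_{[1]}\asymp\|g^\sharp\|_{L^p}$.
\end{lemma}

\begin{proof}
We have $g=\T_\varphi g$ for a fixed $\varphi\in C_c^\infty$. For exponents $s\ge1$, \eqref{PeetreInequality} follows from \eqref{Smooth} and H\"older's inequality. If $s<1$, the inequality with exponent $1$ bounds $g^\sharp(x)$ by $g^\sharp(x)^{1-s}$ times the integral in \eqref{PeetreInequality}, and $g^\sharp(x)$ is finite. By integrating \eqref{PeetreInequality} with $s=p$, we get $\|g^\sharp\|_{L^p}\lesssim\|g\|_{L^p}$. Finally $\|g\|_{L^p}\le\|g\|_{[1]}\lesssim\|g^\sharp\|_{L^p}$.
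\end{proof}

Let now $m$ be bounded and supported in $\frac14\le|\xi|\le4$. Denote by $\Lambda(m)$ the least constant such that $\|\T_mf\|_{[1]}\le\Lambda(m)\|f\|_{[1]}$ for all $f\in L^2$, and set
\begin{equation*}
\K(m)=\sup\nolimits_yV(y)^{1-\frac1p}\,\|K_m(\cdot,y)\|_{L^p}\,.
\end{equation*}
For $u,v\in\Z^n$, let
\begin{equation*}
\kappa(u,v)=V(u)^{\frac1p}\,V(v)^{1-\frac1p}\sup\,\{|K_m(x,y)|\mid x\in Q_u,\ y\in Q_v\}.
\end{equation*}
Define $\kappa^*(u,v)\ge\kappa(u,v)$ in the same way, with the supremum taken over $d(x,u)\le2\sqrt n$ and $d(y,v)\le2\sqrt n$. With
\begin{equation*}
\theta=\tfrac1p-\tfrac12\,,
\end{equation*}
the Cauchy--Schwarz inequality gives
\begin{equation}\label{Block}
V(u)^\theta\,\|(\T_mf_v)_u\|_{L^2}\lesssim\kappa(u,v)\,V(v)^\theta\,\|f_v\|_{L^2}\,.
\end{equation}

\begin{proposition}\label{Local}
For such $m$, the following estimates hold.
\begin{itemize}
\item[(a)] $\sup_v\sum_u\kappa^*(u,v)^p\lesssim\K(m)^p\lesssim\Lambda(m)^p$.
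\item[(b)] $\Lambda(m)\asymp\K(m)$ if $p\le1$.
\item[(c)] $\|m\|_{L^\infty}\lesssim\Lambda(m)$.
\item[(d)] $\Lambda(m)\asymp\|\T_m\|_{H^p\to H^p}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\varphi$ be smooth, supported in $\frac18\le|\xi|\le8$ and equal to $1$ for $\frac14\le|\xi|\le4$.

(a) The functions $K_m(\cdot,y)$ and $\overline{K_m(x,\cdot)}$ are band-limited. By applying \eqref{PeetreInequality} in both variables, we obtain
\begin{equation*}
\kappa^*(u,v)^p\lesssim V(u)\,V(v)^{p-1}\iint\frac{d\mu(x)}{V(x)}\frac{d\mu(y)}{V(y)}\,
\frac{|K_m(x,y)|^p}{\la d(u,x)\ra^{Mp}\la d(v,y)\ra^{Mp}}\,.
\end{equation*}
The first inequality follows by summing over $u$ and using \eqref{Moderate}. For the second one, notice that $K_m(\cdot,y)=\T_mK_\varphi(\cdot,y)$, and that $\|K_\varphi(\cdot,y)\|_{[1]}\lesssim V(y)^{\frac1p-1}$ by \eqref{Smooth}.

(b) This follows from (a), \eqref{Block} and subadditivity.

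(c) Let first $p\le1$. As $\mu(Q_u)\gtrsim1$, we have $\|K_m(\cdot,0)\|_{L^1}\lesssim\|K_m(\cdot,0)\|_{[1]}\lesssim\Lambda(m)$, and $m$ is a multiple of the Dunkl transform of $K_m(\cdot,0)$. Let next $p>1$. By \eqref{Smooth} and Lemma \ref{Peetre}, $\T_m=\T_m\T_\varphi$ has norm $\mathrm O(\Lambda(m))$ on $L^p$. So has its adjoint $\T_{\overline m}$, which is conjugate to $\T_m$ under $f(x)\mapsto\overline{f(-x)}$. We conclude by interpolating between $L^p$ and $L^{p'}$.

(d) By Appendix B and Lemma \ref{Peetre}, $\|g\|_{H^p}\asymp\|g\|_{[1]}$ whenever $\F g$ is supported in $\frac18\le|\xi|\le8$. Moreover $\T_\varphi$ is bounded for both quasi-norms, by Appendix B and Lemma \ref{Quasilocal}. It remains to write $\T_m=\T_m\T_\varphi$.
\end{proof}

\section{Estimates at unit frequency}\label{UnitFrequency}

In this section $R$ is irreducible in $\R^n$ and $0<p<p_0$. We show that a bounded multiplier at unit frequency moves only a small part of a function over distances larger than $L$, provided that this function is spread out at scale $L$. Operators are handled as matrices of blocks, acting on compactly supported functions.

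\begin{proposition}\label{Main}
There exist $\epsilon>0$ and $C_0>0$ with the following property. Let $m$ be bounded and supported in $\frac14\le|\xi|\le4$, with $\Lambda(m)\le1$. For every dyadic $L\ge1$, there is a splitting $\T_m=T^{\mathrm{near}}+T^{\mathrm{far}}$ such that the blocks of $T^{\mathrm{near}}$ vanish for $d(u,v)>C_0L$ and
\begin{equation}\label{Far}
\|T^{\mathrm{far}}f\|_{[1]}\lesssim L^{-\epsilon}\,\|f\|_{[L]}\,.
\end{equation}
\end{proposition}

We may assume that $L$ is large, since otherwise $T^{\mathrm{far}}=\T_m$ will do.

\subsection*{Transplantation}
By Lemma \ref{Quasilocal}, smooth cutoffs increase $\Lambda(m)$ at most by a constant factor. After a finite partition of unity, we may thus assume that $m=\varphi m$, where $\varphi\in C_c^\infty(B)$ is real and equal to $1$ on $\supp m$, and where $B$ is a ball as in Lemma \ref{Kernel}, with center $a\ne0$. Set
\begin{equation*}
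A=(\F')^{-1}\,\varphi\,(w/w')^{1/2}\,\F:L^2(d\mu)\to L^2(d\mu')
\qquad\text{and}\qquad T'=(\F')^{-1}m\,\F'.
\end{equation*}
Multiplication by $(w/w')^{1/2}$ is unitary from $L^2(d\mu)$ onto $L^2(d\mu')$. Hence
\begin{equation*}
T'=A\,\T_mA^*\qquad\text{and}\qquad\T_m=A^*\,T'A\,.
\end{equation*}
The function $(w/w')^{1/2}$ is smooth on $B$. So Lemma \ref{Kernel} shows that $A$ and $A^*$ satisfy the assumption of Lemma \ref{Quasilocal}. In particular
\begin{equation}\label{Tprime}
\|T'f\|_{[1]}\lesssim\|f\|_{[1]}\,.
\end{equation}
It is enough to split $T'=T'^{\,\mathrm{near}}+T'^{\,\mathrm{far}}$ as in Proposition \ref{Main}. Indeed, we can then take $T^{\mathrm{near}}=A_L^*\,T'^{\,\mathrm{near}}A_L$ and
\begin{equation*}
T^{\mathrm{far}}=A_L^*\,T'^{\,\mathrm{far}}A_L+(A-A_L)^*\,T'A+A_L^*\,T'(A-A_L).
\end{equation*}

Let $\alpha_1,\dots,\alpha_J$ be the roots such that $\la\alpha_j,a\ra>0$, and set
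\begin{equation*}
k_j=k(\alpha_j),\qquad\lambda_j(x)=\la\alpha_j,x\ra/\la\alpha_j,a\ra\,.
\end{equation*}
The span of the $\alpha_j$ is nonzero. It is stable under $W'$ and under each $\sigma_{\alpha_j}$, hence under $W$. As $R$ is irreducible in $\R^n$, this span is $\R^n$. This is our only use of irreducibility. Thus $n\le J\le|R^+|$, and we may assume that $\lambda_1,\dots,\lambda_n$ are linearly independent.

For $t\in\R$, consider the weights
\begin{equation*}
\varpi_t(x)=V'(x)^\theta\prod\nolimits_{j=1}^J\la\lambda_j(x)-t\ra^{2\theta k_j}
\qquad\text{and}\qquad\varpi_\infty(x)=V'(x)^\theta,
\end{equation*}
and write $\|f\|_\varpi^p=\sum_u\varpi(u)^p\,\|f_u\|^p_{L^2(d\mu')}$. As $\varpi_0\asymp V^\theta$, we have $\|f\|_{\varpi_0}\asymp\|f\|_{[1]}$.

Since $a$ is orthogonal to $R'$, the ordinary translation by $ta$ preserves $\mu'$ and corresponds under $\F'$ to multiplication by an exponential. So it commutes with $T'$. Moreover $\varpi_t(x)=\varpi_0(x-ta)$. Therefore \eqref{Tprime} implies
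\begin{equation}\label{AllWeights}
\|T'f\|_{\varpi_t}\lesssim\|f\|_{\varpi_t}\qquad\text{uniformly in }t\in\R\cup\{\infty\}.
\end{equation}
For $t=\infty$, divide by $|t|^{2\theta\sum k_j}$ and use Fatou's lemma, first for compactly supported $f$ and then in general.

\subsection*{Comparison of the weights}
Given $u,v\in\Z^n$, consider the integers
\begin{equation*}
b_j=\lfloor\lambda_j(v)\rfloor,\qquad c_j=\lfloor\lambda_j(u)\rfloor
\end{equation*}
and the function $\Phi(t)=\prod_j\bigl(\la c_j-t\ra/\la b_j-t\ra\bigr)^{k_j}$. Then
\begin{equation}\label{Ratio}
\frac{\varpi_t(u)}{\varpi_t(v)}\asymp\Phi(t)^{2\theta}\,\frac{\varpi_\infty(u)}{\varpi_\infty(v)}\,.
\end{equation}
We look for a value of $t$ such that $\Phi(t)$ is much larger than $\Phi(0)$.

Let $Z=\{0,b_1,\dots,b_J,c_1,\dots,c_J\}$, and let $r,r'$ run through $1,2,4,\dots$ Two points of $Z$ belong to the same \emph{$r$-cluster} if they are joined by a chain in $Z$ with steps of length at most $r$. An $r$-cluster has diameter at most $2Jr$. The one containing $t$ is denoted by $C_r(t)$. The \emph{charge} of a cluster $C$ is
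\begin{equation*}
q(C)=\sum\nolimits_{j\,:\,b_j\in C}k_j-\sum\nolimits_{j\,:\,c_j\in C}k_j\,.
\end{equation*}
Charges are additive, the total charge is $0$, and a positive charge is at least $\gamma$. Given a dyadic number $\ell\ge1$, every pair $(u,v)$ has exactly one of the following types.
\begin{itemize}
\item[$\bullet$] \emph{Type $\mathrm I_r$}: the charge $q(C_r(0))$ is positive, and $r$ is the least scale with this property.
\item[$\bullet$] \emph{Type $\mathrm{II}_r$, with $r\ge\ell$}: no charge $q(C_{r'}(0))$ is positive, and $r$ is the largest scale at which some cluster has nonzero charge.
\item[$\bullet$] \emph{Type $\mathrm{III}$}: no charge $q(C_{r'}(0))$ is positive, and all $\ell$-clusters have charge $0$.
\end{itemize}

\begin{lemma}\label{Clusters}
\begin{itemize}
\item[(a)] In types $\mathrm I_r$ and $\mathrm{II}_r$, there is an index $j$ such that $\Phi(0)\lesssim r^{-\gamma}\,\Phi(b_j)$. In type $\mathrm{III}$, we have $\Phi(0)\lesssim1$.
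\item[(b)] Truncate the tuples $(b_j)$ and $(c_j)$, by replacing their entries outside $[-2Jr,2Jr]$ by $\infty$. The truncated tuples determine whether $(u,v)$ has type $\mathrm I_r$. In that case the index in {\rm(a)} can be chosen as a function of the truncated tuples, with $|b_j|\le2Jr$.
\item[(c)] There are a constant $C_1$ and a finite set $\mathcal S$ of linear maps of $\R^n$, independent of $u,v,r$, with the following property. If all $r$-clusters have charge $0$, then $|u-Sv|\le C_1r$ and $|v-\widetilde Su|\le C_1r$ for some $S,\widetilde S\in\mathcal S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t,z\in Z$, the least $r$ such that $z\in C_r(t)$ is comparable to $\la z-t\ra$. So the number of scales $r$ with $z\notin C_r(t)$ is $\log_2\la z-t\ra+\mathrm O(1)$. Consequently
\begin{equation}\label{Potential}
\log_2\Phi(t)=\sum\nolimits_rq(C_r(t))+\mathrm O(1)\qquad\forall\;t\in Z.
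\end{equation}
A cluster with positive charge contains, at the previous scale, a cluster with positive charge. Hence every $r$-cluster with positive charge contains a point $b_j$ such that
\begin{equation}\label{Descent}
q(C_{r'}(b_j))\ge\gamma\qquad\forall\;r'\le r.
\end{equation}

In type $\mathrm I_r$, choose the least $j$ such that $b_j\in C_r(0)$ satisfies \eqref{Descent}. The sums \eqref{Potential} for $t=0$ and for $t=b_j$ have the same terms at the scales $r'\ge r$. At each of the $\log_2r$ smaller scales, the first term is at most $0$ and the second one is at least $\gamma$. This proves (a) in type $\mathrm I_r$. It also proves (b), since only the cluster $C_r(0)\subset[-2Jr,2Jr]$ is involved in the type and in the choice of $j$.

In the other types, \eqref{Potential} gives $\Phi(0)\lesssim1$. In type $\mathrm{II}_r$, some $r$-cluster has positive charge and all clusters at larger scales have charge $0$. So \eqref{Potential} and \eqref{Descent} give $\Phi(b_j)\gtrsim r^\gamma$.

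Under the assumption of (c), each $c_i$ lies within $2Jr$ of some $b_{\pi(i)}$, and conversely. Thus we may take for $\mathcal S$ the set of maps $S_\pi$ defined by $\lambda_i\circ S_\pi=\lambda_{\pi(i)}$ for $1\le i\le n$, where $\pi$ is any map from $\{1,\dots,n\}$ to $\{1,\dots,J\}$.
\end{proof}

\begin{proof}[End of proof of Proposition \ref{Main}]
Let $\sigma=\min\{1,p\}$ and $D=L^{1/2}$, and let $\ell$ be a dyadic number with $\ell\asymp D^{\sigma/2}$. The assumption $p<p_0$ means that $|R^+|(p-1)<\gamma(2-p)$. As $n\le J\le|R^+|$ and $\gamma\le\frac12$, it implies
\begin{equation}\label{Exponents}
\eta=2\theta\gamma-J\bigl(1-\tfrac1p\bigr)_+>0
\qquad\text{and}\qquad n(p-1)_+<1-\tfrac p2\,.
\end{equation}

Consider the finite family of hyperplanes which consists of
\begin{itemize}
\item[$\circ$] the mirrors $\alpha^\perp$, for $\alpha\in R$,
\item[$\circ$] their inverse images under the invertible maps in $\mathcal S$,
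\item[$\circ$] one hyperplane containing $\ker(I-\widetilde SS)$, for all $S,\widetilde S\in\mathcal S$ with $\widetilde SS\ne I$.
\end{itemize}
Call $v\in\Z^n$ \emph{good} if its distance to each of them exceeds $D$, and \emph{bad} otherwise. We let $T'^{\,\mathrm{near}}$ consist of the blocks $(u,v)$ of $T'$ such that $v$ is good, the type is III, and $|u-v|\le C_1\ell$. The other blocks fall into four cases. We show that each case contributes an operator satisfying \eqref{Far}.

We shall use twice the following observation. If $0\le\tau(v)\lesssim1$ and $\sum_{v\in Q}\tau(v)\lesssim\delta L^n$ for every $Q\in\mathcal D_L$, then
\begin{equation}\label{Holder}
\sum\nolimits_v\tau(v)\,\varpi_0(v)^p\,\|f_v\|_{L^2}^p\lesssim\delta^{1-\frac p2}\,\|f\|_{[L]}^p\,.
\end{equation}
This is H\"older's inequality in each $Q$, since $\varpi_0^p\asymp V^{1-\frac p2}$ and $V(v)\lesssim L^{-n}\mu(Q)$ for $v\in Q$.
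\smallskip

\noindent$\bullet$ \textbf{Case 1:} $v$ is bad.
A cube of side $L$ contains $\mathrm O(DL^{n-1})$ bad points. By \eqref{Tprime} and \eqref{Holder}, the contribution is $\mathrm O\bigl((D/L)^\theta\,\|f\|_{[L]}\bigr)$.
\smallskip

\noindent$\bullet$ \textbf{Case 2:} $v$ is good and the type is $\mathrm I_r$.
As $|b_j|\gtrsim D$ for all $j$, Lemma \ref{Clusters}.(b) gives $r\gtrsim D$. Fix $r$. Split the good points $v$ into $\mathrm O(r^J)$ disjoint sets $G$, according to their truncated tuple. By Lemma \ref{Clusters}.(b), the pairs of type $\mathrm I_r$ with $v\in G$ form a disjoint union of at most $J$ product sets $U\times G$, on each of which $t=b_j$ is constant. By Lemma \ref{Clusters}.(a) and \eqref{Ratio}, the function $h=\varpi_0/\varpi_t$ satisfies $\sup_Uh\lesssim r^{-2\theta\gamma}\inf_Gh$. Let us identify $U$ and $G$ with unions of unit cubes. Then \eqref{AllWeights} gives
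\begin{equation*}
\|\1_UT'\1_Gf\|_{\varpi_0}\lesssim(\sup\nolimits_Uh)\,\|\1_Gf\|_{\varpi_t}\lesssim r^{-2\theta\gamma}\,\|\1_Gf\|_{\varpi_0}\,.
\end{equation*}
Summing over the disjoint sets $G$ costs a factor $r^{J(1-1/p)_+}$. So type $\mathrm I_r$ contributes $\mathrm O(r^{-\eta}\|f\|_{[1]})$, and the sum over $r\gtrsim D$ is $\mathrm O(D^{-\eta}\|f\|_{[1]})$.
\smallskip

\noindent$\bullet$ \textbf{Case 3:} $v$ is good and the type is $\mathrm{II}_r$.
All $2r$-clusters have charge $0$. By Lemma \ref{Clusters}.(c), each $u$ is paired with $\mathrm O(r^n)$ points $v$. By Lemma \ref{Clusters}.(a) and \eqref{Ratio}, the $p$-th power of the contribution is therefore at most a constant times
\begin{equation*}
r^{\,n(p-1)_+-2\theta\gamma p}\,\sum_v\sum_{j=1}^J\frac{\varpi_0(v)^p}{\varpi_{b_j}(v)^p}\,\|T'f_v\|^p_{\varpi_{b_j}}\,,
\end{equation*}
where $b_j$ depends only on $v$. By \eqref{AllWeights}, this is $\mathrm O(r^{-\eta p}\|f\|_{[1]}^p)$. The total contribution of the scales $r\ge\ell$ is $\mathrm O(\ell^{-\eta}\|f\|_{[1]})$.
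\smallskip

\noindent$\bullet$ \textbf{Case 4:} $v$ is good, the type is III, and $|u-v|>C_1\ell$.
Let $S,\widetilde S$ be given by Lemma \ref{Clusters}.(c) with $r=\ell$. Then $S\ne I$ and $|v-\widetilde SSv|\lesssim\ell$. As $v$ is good and $\ell/D$ is small, this forces $\widetilde SS=I$. So $S$ is invertible, and both $u$ and $v$ lie at distance $\gtrsim D$ from all mirrors.

Let $K'$ be the kernel of $T'$, and let $\kappa,\kappa^*$ now refer to $K'$ and to the root system $R'$. The case $t=\infty$ of \eqref{AllWeights} says that the quantity $\Lambda(m)$, computed for $R'$, is bounded. So Proposition \ref{Local}.(a) gives
\begin{equation}\label{Columns}
\sup\nolimits_v\sum\nolimits_u\kappa^*(u,v)^p\lesssim1.
\end{equation}
Choose a vector $e=e_i$ of the standard basis, depending only on $S$, such that $Se\ne e$. The kernel $K'(x,y)$ is annihilated by the sum of the operators $D_i'$ in $x$ and in $y$. Hence, as long as $x$ and $y$ stay at distance $\gtrsim D$ from the mirrors,
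\begin{equation*}
\bigl|(\partial_{x_i}+\partial_{y_i})K'(x,y)\bigr|\lesssim D^{-1}\max\nolimits_{g,h\in W'}|K'(gx,hy)|\,.
\end{equation*}
Let us integrate this from $(x,y)\in Q_u\times Q_v$ to $(x+se,y+se)$, and average over the integers $0\le s\le cD$, where $c>0$ is a small constant. Along these paths, $V'$ changes only by bounded factors. We obtain
\begin{equation*}
\kappa(u,v)\lesssim D^{-1}\sum_{0\le s\le cD}\kappa^*(u+se,v+se),
\quad\text{hence}\quad
\kappa(u,v)^p\lesssim D^{-\sigma}\sum_{0\le s\le cD}\kappa^*(u+se,v+se)^p.
\end{equation*}
Let $\tau(v)$ be the sum of $\kappa(u,v)^p$ over all $u$ such that $(u,v)$ belongs to the present case. For a given $S$, a pair $(\tilde u,\tilde v)$ can be written as $(u+se,v+se)$ with $|u-Sv|\le C_1\ell$ for only $\mathrm O(\ell)$ values of $s$, since then
\begin{equation*}
|\tilde u-S\tilde v-s\,(e-Se)|\le C_1\ell\,.
\end{equation*}
Thus \eqref{Columns} yields $\tau(v)\lesssim1$ and
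\begin{equation*}
\sum\nolimits_{v\in Q}\tau(v)\lesssim\ell\,D^{-\sigma}L^n\asymp\ell^{-1}L^n\qquad\forall\;Q\in\mathcal D_L\,.
\end{equation*}
As $\Phi(0)\lesssim1$, it follows from \eqref{Ratio} and from \eqref{Block} for $R'$ that
\begin{equation*}
\varpi_0(u)\,\|(T'f_v)_u\|_{L^2}\lesssim\kappa(u,v)\,\varpi_0(v)\,\|f_v\|_{L^2}\,.
\end{equation*}
Each $u$ is paired with $\mathrm O(\ell^n)$ points $v$. By \eqref{Holder}, the $p$-th power of the contribution is at most a constant times
\begin{equation*}
\ell^{\,n(p-1)_+}\sum\nolimits_v\tau(v)\,\varpi_0(v)^p\,\|f_v\|_{L^2}^p
\lesssim\ell^{\,n(p-1)_+-(1-\frac p2)}\,\|f\|_{[L]}^p\,.
\end{equation*}
The last exponent is negative by \eqref{Exponents}. So in all four cases we have gained a power of $L$.
\end{proof}

For a dyadic cube $Q$ of side $L$, let $Q^*$ be the union of the cubes $\widetilde Q\in\mathcal D_L$ such that $d(Q,\widetilde Q)\le C_0L$. Then $\mu(Q^*)\lesssim\mu(Q)$, and the sets $Q^*$ with $Q\in\mathcal D_L$ have bounded overlap.

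\begin{corollary}\label{Tail}
Under the assumptions of Proposition \ref{Main},
\begin{equation*}
\Bigl\|\sum\nolimits_{Q\in\mathcal D_L}\1_{\R^n\smallsetminus Q^*}\,\T_m(\1_Qf)\Bigr\|_{[1]}\lesssim L^{-\epsilon}\,\|f\|_{[L]}\,.
\end{equation*}
\end{corollary}

\begin{proof}
The sum is equal to $T^{\mathrm{far}}f-\sum_Q\1_{Q^*}T^{\mathrm{far}}(\1_Qf)$. Apply \eqref{Far} to $f$ and to each $\1_Qf$, and use the bounded overlap.
\end{proof}

\section{Proof of Theorem \ref{Theorem1}}\label{ProofTheorem1}

The operator norm on $H^p$ is invariant under dilations, and $\T_\chi$ is bounded on $H^p$. Hence $\|\T_{m_t}\|_{H^p\to H^p}\lesssim\|\T_m\|_{H^p\to H^p}$.

For the converse, by Proposition \ref{Local}.(d), we may assume that $\sup_t\Lambda(m_t)\le1$. Then $\|m\|_{L^\infty}\lesssim1$, by Proposition \ref{Local}.(c). Let $T_j$ be the operator with multiplier $\chi(2^{-j}\xi)\,m(\xi)$. For a sequence $F=(F_j)_{j\in\Z}$ in $L^2$, set
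\begin{equation*}
\A F=\Bigl\{\sum\nolimits_j\mathbb E_j|F_j|^2\Bigr\}^{1/2},
\end{equation*}
where $\mathbb E_j$ takes $\mu$-averages over the dyadic cubes of side $2^{-j}$. By Lemma \ref{LP} in Appendix B, it suffices to prove
\begin{equation}\label{Sequence}
\|\A\,(T_jF_j)_j\|_{L^p}\lesssim\|\A F\|_{L^p}\,.
\end{equation}
By Fatou's lemma, we may assume that the $F_j$ have compact support and that only finitely many of them are nonzero.

For $\nu\in\Z$, let $\Omega_\nu=\{\A F>2^\nu\}$. Let $\mathcal Q_\nu$ be the family of maximal dyadic cubes $Q$ such that $\mu(Q\cap\Omega_\nu)>\frac12\mu(Q)$. These cubes are disjoint, so that
\begin{equation}\label{Levels}
\Sigma=\sum\nolimits_\nu\sum\nolimits_{Q\in\mathcal Q_\nu}2^{\nu p}\mu(Q)\le2\sum\nolimits_\nu2^{\nu p}\mu(\Omega_\nu)\lesssim\|\A F\|_{L^p}^p\,.
\end{equation}
If $P\in\mathcal D_{2^{-j}}$ and $\1_PF_j\ne0$, let $\nu(P)$ be the largest $\nu$ such that $\mu(P\cap\Omega_\nu)>\frac12\mu(P)$. For $Q\in\mathcal Q_\nu$, let $F_j^{\nu,Q}$ be the sum of the functions $\1_PF_j$ over those $P\subset Q$ with $\nu(P)=\nu$. Then $F_j=\sum_{\nu,Q}F_j^{\nu,Q}$. At least half of the measure of each such $P$ lies outside $\Omega_{\nu+1}$. Hence
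\begin{equation}\label{Atoms}
\sum\nolimits_j\|F_j^{\nu,Q}\|_{L^2}^2\le2\int_{Q\smallsetminus\Omega_{\nu+1}}d\mu\,(\A F)^2\lesssim4^\nu\mu(Q).
\end{equation}
We split each $T_jF_j^{\nu,Q}$ into its parts inside and outside $Q^*$.
\smallskip

\noindent$\bullet$ \textbf{Inner parts.}
The function $h_{\nu,Q}=\A\,(\1_{Q^*}T_jF_j^{\nu,Q})_j$ is supported in $Q^*$, and $\|h_{\nu,Q}\|_{L^2}\lesssim2^\nu\mu(Q)^{1/2}$ by \eqref{Atoms}. We claim that $\|\sum h_{\nu,Q}\|_{L^p}^p\lesssim\Sigma$. If $p\le1$, this follows from subadditivity and H\"older's inequality. If $p>1$, let $g\in L^{p'}$. Then
\begin{equation*}
\int d\mu\,h_{\nu,Q}\,|g|\lesssim2^\nu\int_Qd\mu\,\M_2g\,,
\end{equation*}
where the maximal operator $\M_2$ of Appendix A is bounded on $L^{p'}$, because $p'>2$. By duality,
\begin{equation*}
\Bigl\|\sum h_{\nu,Q}\Bigr\|_{L^p}^p\lesssim\Bigl\|\sum\nolimits_\nu2^\nu\sum\nolimits_{Q\in\mathcal Q_\nu}\1_Q\Bigr\|_{L^p}^p\lesssim\Sigma\,,
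\end{equation*}
since a sum of distinct powers of $2$ is at most twice its largest term.
\smallskip

\noindent$\bullet$ \textbf{Outer parts.}
If $F_j^{\nu,Q}\ne0$, then $Q$ has side $2^{l-j}$ with $l\ge0$. For fixed $l$, let $G_j^l$ be the sum of all $F_j^{\nu,Q}$ such that $Q$ has side $2^{l-j}$. The corresponding outer parts add up to
\begin{equation*}
H_j^l=\sum\nolimits_{Q\in\mathcal D_{2^{l-j}}}\1_{\R^n\smallsetminus Q^*}\,T_j(\1_QG_j^l).
\end{equation*}
We use in turn the inequality $p\le2$, Corollary \ref{Tail} rescaled by $2^j$, and \eqref{Atoms}:
\begin{equation*}
\|\A H^l\|_{L^p}^p\le\sum\nolimits_j\|H_j^l\|^p_{[2^{-j}]}
\lesssim2^{-\epsilon pl}\sum\nolimits_j\|G_j^l\|^p_{[2^{l-j}]}\lesssim2^{-\epsilon pl}\,\Sigma\,.
\end{equation*}
In the last step, each pair $(\nu,Q)$ occurs for a single value of $j$. These bounds are summable in $l$. Together with \eqref{Levels}, this proves \eqref{Sequence}.
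\hfill$\square$

\section{Proof of Theorem \ref{Theorem2}}\label{ProofTheorem2}

For $p\le1$, parts (b) and (d) of Proposition \ref{Local} give $\|\T_{m_t}\|_{H^p\to H^p}\asymp\K(m_t)$. So Theorem \ref{Theorem2} follows from Theorem \ref{Theorem1}.
\hfill$\square$

\begin{proof}[Proof of Corollary \ref{Besov}]
We use the following estimate, due to \cite[Proposition 4.3]{CLWW} and restated in this form in \cite{DH4}. If $s\ge0$ and if $b$ is supported in a fixed compact annulus of $\R^n\smallsetminus\{0\}$, then
\begin{equation*}
\bigl\|\la d(\cdot,y)\ra^sK_b(\cdot,y)\bigr\|_{L^2}\lesssim V(y)^{-1/2}\,\|b\|_{W_2^s}\,.
\end{equation*}
Let $m_t=\sum_{l\ge0}b_l$ be the classical Littlewood--Paley decomposition of $m_t$. Then $m_t=\sum_l\varphi b_l$, with $\varphi$ as in the proof of Proposition \ref{Local}. By applying the estimate with the exponent $0$ and with an exponent $s>\N\theta$, we get
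\begin{equation*}
\bigl\|\la2^{-l}d(\cdot,y)\ra^sK_{\varphi b_l}(\cdot,y)\bigr\|_{L^2}\lesssim V(y)^{-1/2}\,\|b_l\|_{L^2(d\xi)}\,.
\end{equation*}
H\"older's inequality and \eqref{Moderate} then give
\begin{equation*}
\|K_{\varphi b_l}(\cdot,y)\|_{L^p}\lesssim\bigl(2^{l\N}V(y)\bigr)^\theta\,V(y)^{-1/2}\,\|b_l\|_{L^2(d\xi)}\,.
\end{equation*}
Hence $\K(m_t)^p\lesssim\sum_l2^{l\N\theta p}\|b_l\|_{L^2(d\xi)}^p$, and the right hand side is the $p$-th power of the Besov norm.
\end{proof}

\section{Proof of Theorem \ref{Theorem3}}\label{ProofTheorem3}

Assume that $R$ is not irreducible in $\R^n$. Then either $\R^n=X_1\oplus X_2$, with nonzero orthogonal subspaces such that $R\subset X_1\cup X_2$, or else $n=1$ and $R=\emptyset$. In the latter case we set $X_1=\R$. For every large integer $J$, we construct a multiplier $m$ such that
\begin{equation}\label{Counterexample}
\sup\nolimits_t\|\T_{m_t}\|_{L^1\to L^1}\lesssim1\qquad\text{and}\qquad\|\T_m\|_{H^1\to L^1}\gtrsim\sqrt J\,.
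\end{equation}
This suffices, since Proposition \ref{Local} holds for all root systems and $H^1\subset L^1$.

Let us first work on $X_1$. Take a nonzero $0\le\eta\in C_c^\infty$, supported in a ball $B_1$ which stays away from the mirrors, and a unit vector $e$. Set $h_j(x)=\eta(x)\,e^{i4^j\la x,e\ra}$ for $j\ge1$. The difference terms in the Dunkl operators applied to $h_j$ are uniformly bounded in $L^2$. Hence
\begin{equation*}
\bigl\|\,|\xi-4^je|\,\F h_j\bigr\|_{L^2}\lesssim1.
\end{equation*}
Let $\zeta_j(\xi)=\zeta(4^{-j}\xi)$, where $\zeta\in C_c^\infty(B(e,\frac14))$ is equal to $1$ near $e$. It follows that
\begin{equation*}
\|\T_{\zeta_j}h_j-h_j\|_{L^2}+\|\T_{\zeta_j}\eta\|_{L^2}\lesssim4^{-j},\qquad
\|\T_{\zeta_j}h_i\|_{L^2}\lesssim4^{-\max\{i,j\}}\quad(i\ne j).
\end{equation*}
As $w$ is smooth on $B_1$, an integration by parts gives $\int d\mu\,h_i\overline{h_j}=\mathrm O(4^{-\max\{i,j\}})$ for $i\ne j$, and $\beta_j=\int d\mu\,h_j/\int d\mu\,\eta=\mathrm O(4^{-j})$. Thus
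\begin{equation*}
f_1=J^{-1/2}\sum\nolimits_{j=1}^J(h_j-\beta_j\eta)
\end{equation*}
is supported in $B_1$, has integral $0$, and satisfies $\|f_1\|_{L^2}\lesssim1$. Moreover $\|\sqrt J\,\T_{\zeta_j}f_1-h_j\|_{L^2}\lesssim j\,4^{-j}$. By integrating over $B_1$, we obtain, for large $J$,
\begin{equation}\label{Lacunary}
\sum\nolimits_{j=1}^J\|\T_{\zeta_j}f_1\|_{L^1}\gtrsim\sqrt J\,.
\end{equation}

\noindent$\bullet$ \textbf{Case 1:} $n=1$ and $R=\emptyset$.
Take $m(\xi)=\sum_{j=1}^J\zeta_j(\xi)\,e^{ir_j\xi}$, with widely separated $r_j$. Then $\T_mf_1$ is a sum of widely separated translates of the functions in \eqref{Lacunary}, and \eqref{Counterexample} follows.
\smallskip

\noindent$\bullet$ \textbf{Case 2:} $\R^n=X_1\oplus X_2$.
Take
\begin{equation*}
m(\xi_1,\xi_2)=\sum\nolimits_{j=1}^J\zeta_j(\xi_1)\,\phi(r_j\xi_2),
\end{equation*}
where $r_j\ge1$, $\phi\in C_c^\infty(B(0,1))$ and $\phi(0)=1$. By \eqref{Smooth} and rescaling in each factor, the terms are uniformly bounded multipliers of $L^1$. The $j$-th term is supported where $|\xi|\asymp4^j$. This gives the first half of \eqref{Counterexample}.

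Let $f_2\in C_c^\infty(X_2)$ have integral $1$. Then $f_1\otimes f_2$ is a bounded multiple of a Coifman--Weiss $(1,2)$-atom, so that $\|f_1\otimes f_2\|_{H^1}\lesssim1$ by \cite{DH2}. The function $g_j=\T_{\phi(r_j\cdot)}f_2$ is integrable, has integral $1$, and tends uniformly to $0$ as $r_j\to\infty$. We can therefore choose $r_1,r_2,\dots$ successively, together with disjoint annuli $\Gamma_j\subset X_2$, so that $|g_j|$ has integral at most $\frac14$ outside $\Gamma_j$. Then
\begin{equation*}
\|\T_m(f_1\otimes f_2)\|_{L^1}=\Bigl\|\sum\nolimits_j\T_{\zeta_j}f_1\otimes g_j\Bigr\|_{L^1}
\ge\tfrac12\sum\nolimits_j\|\T_{\zeta_j}f_1\|_{L^1}\gtrsim\sqrt J\,.
\end{equation*}
\hfill$\square$

\section{Appendices}

\subsection{Appendix A: Measure and maximal functions}

It is known (see \cite{ADH}) that
\begin{equation*}
\mu(B(x,r))\asymp r^n\prod\nolimits_{\alpha\in R^+}(r+|\la\alpha,x\ra|)^{2k(\alpha)}.
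\end{equation*}
The same holds for a cube of side $r$ containing $x$. Hence $\mu$ is doubling and, for $r\ge1$,
\begin{equation}\label{Moderate}
r^nV(x)\lesssim\mu(B(x,r))\lesssim r^{\N}V(x),\qquad V(x)\lesssim\la d(x,y)\ra^{\N}\,V(y).
\end{equation}
For $s>0$, set
\begin{equation*}
\M_sg(x)=\sup_{r>0}\Bigl\{\frac1{\mu(B(x,r))}\int_{d(x,y)<r}d\mu(y)\,|g(y)|^s\Bigr\}^{1/s}.
\end{equation*}
Then $\M_sg(x)^s$ is at most the sum, over the $W$-orbit of $x$, of the values of the Hardy--Littlewood maximal function of $|g|^s$. So $\M_s$ is bounded on $L^p$ for $s<p$. By the Fefferman--Stein inequality on spaces of homogeneous type \cite{GLY}, it is bounded on $L^p(\ell^2)$ for $s<\min\{p,2\}$.

\subsection{Appendix B: Square functions}

The following equivalences are of a standard kind. We prove them in the form used above. Let $\psi$ be smooth and supported in $\frac12\le|\xi|\le2$, with $\sum_j\psi(2^{-j}\xi)=1$ for $\xi\ne0$. For $f\in L^2$, set
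\begin{equation*}
f^j=\T_{\psi(2^{-j}\cdot)}f,\qquad f^{j\sharp}(x)=\sup\nolimits_y|f^j(y)|\,\la2^jd(x,y)\ra^{-M}.
\end{equation*}
In the notation of Section \ref{ProofTheorem1}, we have $(\T_mf)^j=T_jf^j$.

\begin{lemma}\label{LP}
For $0<p<2$ and $f\in L^2$,
\begin{equation*}
\|f\|_{H^p}\asymp\|(f^j)_j\|_{L^p(\ell^2)}\asymp\|(f^{j\sharp})_j\|_{L^p(\ell^2)}\asymp\|\A\,(f^j)_j\|_{L^p}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $s=\frac p2$. Both $|f^j|$ and $(\mathbb E_j|f^j|^2)^{1/2}$ are $\mathrm O(f^{j\sharp})$. Conversely, by \eqref{PeetreInequality} after rescaling, and by H\"older's inequality on dyadic cubes,
\begin{equation*}
f^{j\sharp}\lesssim\M_sf^j\qquad\text{and}\qquad f^{j\sharp}\lesssim\M_s\bigl((\mathbb E_j|f^j|^2)^{1/2}\bigr).
\end{equation*}
So the last three quantities are comparable, by Appendix A.

If $p>1$, the multipliers $\sum_j\pm\psi(2^{-j}\xi)$ and $\sum_j\pm\chi(2^{-j}\xi)$ are uniformly bounded on $L^p$ and on $L^{p'}$, by the H\"ormander type theorem of \cite{DH1}. The first equivalence then follows from Khintchine's inequality and duality.

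Let $p\le1$ and $\mathcal Q_t=t^2\mathbf Le^{t^2\mathbf L}$. Let $S_jf$ be defined as in \eqref{Square}, with $t$ restricted to $\sqrt n\le2^jt<2\sqrt n$. For $\sqrt n\le t<2\sqrt n$, the function $f^0$ is obtained from $\mathcal Q_tf$ by a multiplier which stays in a bounded subset of $C_c^\infty$. By using \eqref{Smooth} and averaging over $t$, we get
\begin{equation*}
|f^0(y)|\lesssim\sum\nolimits_u\la d(y,u)\ra^{-M}\inf\nolimits_{Q_u}S_0f\,.
\end{equation*}
As $s\le1$, this yields $f^{0\sharp}\lesssim\M_s(S_0f)$, and $f^{j\sharp}\lesssim\M_s(S_jf)$ by rescaling. Since $\sum_j(S_jf)^2=(Sf)^2$, we deduce $\|(f^{j\sharp})_j\|_{L^p(\ell^2)}\lesssim\|Sf\|_{L^p}$.

In the other direction, every derivative of $t^2|\xi|^2e^{-t^2|\xi|^2}\chi(\xi)$ is $\mathrm O(t^2e^{-ct^2})$. So \eqref{Smooth} gives, after rescaling,
\begin{equation*}
|\mathcal Q_tf(y)|\lesssim\sum\nolimits_j(2^jt)^2\,e^{-c(2^jt)^2}\la2^jt\ra^M\,f^{j\sharp}(x)\qquad\text{if }|x-y|<t.
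\end{equation*}
By the Cauchy--Schwarz inequality, $Sf(x)^2\lesssim\sum_jf^{j\sharp}(x)^2$.
\end{proof}

Let us record the two consequences used in Proposition \ref{Local}. If $\F g$ is supported in $\frac18\le|\xi|\le8$, then $g=\sum_{|j|\le4}g^j$ and $|g^j|\lesssim g^\sharp$, so that $\|g\|_{H^p}\asymp\|g\|_{L^p}$. If $\varphi$ is smooth and supported in this annulus, then $|\T_\varphi f|\lesssim\sum_{|j|\le4}f^{j\sharp}$, so that $\T_\varphi$ is bounded on $H^p$.

\end{document}
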